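\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bn}{\mathbf{n}}

\title{STEADILY TRANSLATING DISSOLUTION FINGERS:\\ EXISTENCE AND SELECTION OF THE TIP RADIUS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known parabolic solutions of the thin-front model of rock dissolution rest on the Ivantsov ansatz, need a source of reactant inside the finger, and leave the tip radius undetermined. We study the same two-phase free boundary problem for a periodic array of fingers in two dimensions, with no ansatz and with the reactant supplied only from upstream. For every permeability ratio $\kappa>1$ and every period at which the planar front is unstable, we prove that a smooth, nonplanar, steadily translating front exists. For $\kappa$ close to one we construct fingers of arbitrarily large aspect ratio, and we find their shape in the limit of small contrast followed by large spacing. The body of the finger is a cubic curve. Its tip is a parabola whose radius is selected and equals the diffusion length divided by $\kappa-1$.
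\end{abstract}

\noindent\textbf{Key words.} free boundary problems, dissolution, porous media, traveling waves, pattern selection

\noindent\textbf{AMS subject classifications.} 35R35, 35C07, 76S05, 86A60, 47H11

\section{Introduction}

A reactive fluid driven through a soluble rock opens its own flow paths. Where the rock has dissolved it conducts better, so it draws more reactant and the dissolution advances faster. This feedback produces the solution pipes of karst landscapes and the wormholes of acidized reservoirs \cite{Hoefner,Zukowski}.

The onset of the process is described by linear stability theory \cite{Chadam86,SL13}. Weakly nonlinear analysis \cite{Chadam88} reaches fronts of small amplitude near the threshold, and the stability theory has been extended to layered media \cite{Xin}. Far from the threshold there is good evidence that fingers settle into shapes that translate without change. Dutka and Szymczak \cite{Dutka} computed such shapes in systems of finite width. \.Zukowski et al.\ \cite{Zukowski} observed them in a Hele-Shaw cell with a soluble bottom and modeled them by combining reactive-transport theory with conformal mapping. To our knowledge, however, there is no proof that the thin-front equations have steady solutions of large amplitude fed only from upstream. Existence theorems for large steady interfaces in Darcy flow \cite{EEM,Nguyen,NS} concern problems governed by gravity, capillarity or an applied pressure, with no concentration field.

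Our starting point is the work of Kondratiuk and Szymczak \cite{KS}. Following a one-phase study by Nilson and Griffiths \cite{NG}, they used the ansatz of Ivantsov \cite{Ivantsov} to find parabolic fingers at finite permeability ratio $\kappa$, with the concentration fully resolved. They point out two limitations. The inlet concentration has to be imposed on an artificial inner parabola, which then acts as a source of reactant. Moreover, every tip radius is allowed. They suggest that neighboring fingers might select the radius, and that this would require joining the tip to the root of the finger.

Here we remove the ansatz and the source, and we prove that selection by the neighbors does take place at small contrast. We consider a two-dimensional array of period $2W$. For every $\kappa>1$ we show that a nonplanar steady front exists whenever the planar one is unstable (Theorem~\ref{thm1}). For $\kappa$ near one we obtain a single finger per period, of arbitrarily large aspect ratio (Theorem~\ref{thm2}). The speed $U$, tip radius $\rho$ and length $H$ of the long fingers are
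\begin{equation}\label{laws}
U=\gamma v_0,\qquad \rho\simeq\rho_*\equiv\frac{D_1}{(\kappa-1)v_0},\qquad H\simeq\frac{W^2}{6\rho_*},
\end{equation}
where $v_0$ is the imposed Darcy velocity, $D_1$ the effective diffusivity and $\gamma$ the acid capacity number.

The model is recalled in \S\ref{model} and scaled in \S\ref{scaling}. Arbitrary contrast is treated in \S\ref{general} and small contrast in \S\ref{weak}. Each of these two sections ends with a precise statement of what it proves. In \S\ref{compare} we relate the solutions to the parabolas of \cite{KS}.

\section{The model of matrix dissolution in a periodic cell}\label{model}

We use the thin-front model of \cite{Chadam86,KS}. A front $\Gamma$ separates the dissolved region $\Omega$ upstream from the undissolved rock. The permeability $K$ is constant on each side and is $\kappa$ times larger in $\Omega$. The flow obeys
\begin{equation}
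\bv=-\frac{K}{\mu}\nabla p,\qquad \nabla\cdot\bv=0,
\end{equation}
with the pressure and the normal velocity continuous across $\Gamma$. The reactant is confined to $\Omega$ and is consumed at the front:
\begin{equation}
\bv\cdot\nabla c=D_1\nabla^2c\ \text{ in }\Omega,\qquad c=0,\quad U_n=-\frac{\gamma D_1}{c_{in}}\,\partial_nc\ \text{ on }\Gamma .
\end{equation}
Here $D_1$ is the product of porosity and diffusivity in $\Omega$, $\bn=(n_1,n_2)$ is the outward normal of $\Omega$, and $U_n$ is the normal speed of the front. We require $\bv\to v_0\mathbf e_x$ as $x\to\pm\infty$ and $c\to c_{in}$ as $x\to-\infty$.

The pattern is even and $2W$-periodic in $y$. Equivalently, it fills a channel $0<y<W$ with impermeable walls. If it translates with speed $U$, then $U_n=Un_1$. Hopf's lemma gives $\partial_nc<0$, so $n_1$ never vanishes on a smooth steady front. Hence nothing is lost by taking $\Gamma$ to be a graph $x=f(y)$.

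\section{Scaling of the variables and the speed of the front}\label{scaling}

We scale lengths by $W/\pi$, the Darcy velocity by $v_0$, the concentration by $c_{in}$, the front speed by $\gamma v_0$, and $K$ by its downstream value. The parameters are $\kappa$ and
\begin{equation}
\Pe=\frac{v_0W}{\pi D_1}.
\end{equation}
Now $\Omega=\{x<f(y)\}$, with $f$ even and $2\pi$-periodic, and we fix $f(0)=0$. Write $\bv=(\psi_y,-\psi_x)$ and $\psi=y+S$. Darcy's law with its interface conditions reads $\nabla\cdot(K^{-1}\nabla\psi)=0$ in the weak sense, that is,
\begin{equation}\label{flow}
\nabla\cdot(K^{-1}\nabla S)=(1-\kappa^{-1})\,\partial_y\mathbf 1_\Omega .
\end{equation}
The right-hand side vanishes for large $|x|$. Thus \eqref{flow} has a unique solution in $H^1_0(\mathbb R\times(0,\pi))$, which we extend to be odd and periodic in $y$. It decays like $e^{-|x|}$, and by the maximum principle
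\begin{equation}\label{psibound}
0\le\psi\le\pi\quad\text{for }0\le y\le\pi .
\end{equation}

It is convenient to use the depletion $b=1-c$. With $\cL=\nabla^2-\Pe\,\bv\cdot\nabla$, it satisfies
\begin{equation}\label{b}
\cL b=0\ \text{ in }\Omega,\qquad b=1\ \text{ on }\Gamma,\qquad b\to0\ \text{ as }x\to-\infty,
\end{equation}
and the front condition is $\partial_nb=\Pe\,Un_1$. The flux $b\bv-\Pe^{-1}\nabla b$ is divergence free and vanishes far upstream. Its integral across one period of $\Gamma$, which equals $2\pi(1-U)$, is therefore zero. So every steady front has $U=1$, and the front condition becomes
\begin{equation}\label{front}
\partial_nb=\Pe\,n_1\quad\text{on }\Gamma .
\end{equation}

Our unknown is the slope $g=-f'$. It is sought in the space $X$ of odd $2\pi$-periodic functions of class $C^{1,\alpha}$, with $\alpha\in(0,1)$ fixed. A \emph{steady front} is a $g\in X$ for which the solutions of \eqref{flow} and \eqref{b} satisfy \eqref{front}. The planar front is $g=0$, $S=0$, $b=e^{\Pe\,x}$. A change of scale shows that
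\begin{equation}\label{copy}
\text{if $g(y)$ is a steady front at $\Pe$, then $g(jy)$ is one at $j\,\Pe$,}\qquad j=2,3,\dots
\end{equation}

\section{Stationary fronts at arbitrary permeability contrast}\label{general}

We recast \eqref{front} as a fixed-point equation for a compact map, bound all of its solutions, and count them with the Leray--Schauder degree \cite{Deimling}. In this section $\kappa$ and $\Pe$ range over compact subsets of $[1,\infty)$ and $(0,\infty)$, on which constants may depend.

\subsection{Conformal coordinates}\label{conformal}

Besides the standard elliptic estimates of \cite{GT}, we use two classical facts. In both, $g$ is bounded in $C^{k,\beta}$, with $k\ge0$ and $0<\beta<1$.

\begin{itemize}
\item[(A)] \emph{Transmission estimates} \cite{LU,Dong}. Let $\nabla\cdot(K^{-1}\nabla u)=\nabla\cdot\mathbf h$. The $C^{k+1,\beta}$ norms of $u$ on either side of $\Gamma$ in a disc are controlled by the $L^2$ norm of $u$ and the one-sided $C^{k,\beta}$ norms of $\mathbf h$ in a larger disc.
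\item[(B)] \emph{The Kellogg--Warschawski theorem} \cite{Pommerenke}. Let $x+iy=Z(\zeta)$, $\zeta=\xi+i\eta$, map $\{\xi<0\}$ conformally onto $\Omega$, with $Z(0)=0$ and $Z-\zeta$ bounded and $2\pi$-periodic in $\eta$. Then $Z-\zeta$ is bounded in $C^{k+1,\beta}$ and $|Z'|$ is bounded below.
\end{itemize}

By symmetry, $Z$ takes the lines $\eta=0,\pi$ to $y=0,\pi$. On $\xi=0$ we have $y_\eta=|Z'|n_1$, so in the setting of (B) the harmonic function $y_\eta$ has a positive lower bound everywhere. Advection--diffusion in a potential flow is conformally invariant \cite{Bazant,KS}. Up to a positive factor, $\cL$ becomes $\nabla^2-\Pe\,\bV\cdot\nabla$ in the $\zeta$ plane, with $\bV=(\psi_\eta,-\psi_\xi)$. We keep the symbol $\cL$ for this operator.

We also need a quantitative form of Hopf's lemma. Suppose that $|\bV|\le C|\xi|^{\beta-1}$ for $-r\le\xi<0$, where $0<\beta\le1$. Put $B(t)=\int_0^t\exp(C_1u^\beta)\,du$ with $C_1=C\,\Pe/\beta$. Then $\cL B(-\xi)\ge0$, and comparison of $c$ with a multiple of $B(-\xi)$ gives
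\begin{equation}\label{hopf}
-c_\xi(0,\eta)\ \ge\ \frac{\min c(-r,\cdot)}{B(r)} .
\end{equation}

\subsection{A fixed-point equation for the slope}\label{fixed}

Given $g\in X$, we introduce an auxiliary field $\sigma$ by
\begin{equation}\label{sigma}
\cL\sigma=0\ \text{ in }\Omega,\qquad \sigma=S\ \text{ on }\Gamma,\qquad\sigma\to0\ \text{ as }x\to-\infty .
\end{equation}
In $\Omega$ we have $\bv=\nabla\Phi$ with $\Phi-x$ bounded, and $\cL e^{\Pe\,\Phi}=0$. Using this function as a barrier on truncated domains, we obtain solutions of \eqref{b} and \eqref{sigma} bounded by $Ce^{\Pe\,x}$. They are unique by the maximum principle, so $b$ is even and $\sigma$ is odd in $y$. Since $\partial_nb>0$, we may define
\begin{equation}\label{T}
\T(g)(y)=\Pe\,\frac{\partial_n(\sigma-S)}{\partial_nb}\bigg|_{(f(y),y)} .
\end{equation}
We claim that \emph{$g$ is a steady front if and only if $g=\T(g)$.}

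The flux $b\bv-\Pe^{-1}\nabla b$ has an odd, periodic stream function $\Theta$, which vanishes far upstream:
\begin{equation}\label{Theta}
\nabla\Theta=b\nabla\psi+\Pe^{-1}(b_y,-b_x).
\end{equation}
Both $\nabla^2\Theta$ and $\Pe\,\bv\cdot\nabla\Theta$ equal $\nabla b\cdot\nabla\psi$. Hence $N=\Theta-\sigma$ satisfies $\cL N=0$. On $\Gamma$, put $q=\partial_nb/(\Pe\,n_1)$ and $\boldsymbol\tau=(-n_2,n_1)$. Then $\nabla\Theta=\nabla\psi-qn_1\boldsymbol\tau$ there. As $n_2=gn_1$, we get
\begin{equation}\label{N}
\partial_\tau N=(1-q)\,n_1,\qquad \partial_nN=\bigl(g-q\,\T(g)\bigr)\,n_1 .
\end{equation}
If $q\equiv1$, then $N$ is constant on $\Gamma$, and this constant is zero because $N$ is odd. So $N\equiv0$ and $g=\T(g)$. Conversely, if $g=\T(g)$, then \eqref{N} says that $\nabla N=(1-q)\mathbf e_y$ on $\Gamma$. A nonzero $N$ would attain a positive maximum or a negative minimum on $\Gamma$. At that point $\nabla N$ would be a nonzero multiple of $\bn$, by Hopf's lemma. This is impossible since $n_1>0$. So $N\equiv0$ and $q\equiv1$, which proves the claim. We have also shown that
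\begin{equation}\label{balance}
\Theta=S\quad\text{on a steady front.}
\end{equation}

The advantage of \eqref{T} is that it gains a derivative, as in the higher-order boundary Harnack principle \cite{DSS}:
\begin{equation}\label{gain}
g\text{ bounded in }C^{k,\beta}\quad\Longrightarrow\quad\T(g)\text{ bounded in }C^{k+1,\beta}\qquad(k\ge0).
\end{equation}
Indeed, by (A) and (B), $\bV$ and $\nabla S$ are bounded in $C^{k,\beta}$ in the $\zeta$ plane. The functions $b-1$ and $\sigma-S$ vanish on the straight line $\xi=0$, and $\cL(\sigma-S)=\Pe\,\bV\cdot\nabla S$. The Schauder estimates bound both in $C^{k+2,\beta}$. Since $b\le Ce^{\Pe\,x}$, we have $c\ge1/2$ on a fixed line $\xi=-r$, and \eqref{hopf} bounds $b_\xi(0,\eta)$ from below. So $\Pe\,(\sigma-S)_\xi/b_\xi$ is bounded in $C^{k+1,\beta}$ as a function of $\eta$, and by (B) also as a function of $y$.

Thus $\T$ maps bounded subsets of $X$ to precompact ones. It is also continuous in $(g,\kappa,\Pe)$. Along a convergent sequence of data, the above bounds and the uniform decay let us pass to the limit in $Z$, $S$, $b$ and $\sigma$, and uniqueness identifies the limits.

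\subsection{A priori bounds}\label{apriori}

We now show that \emph{all steady fronts are uniformly bounded in every $C^k$}. The constants in this subsection do not depend on $g$. The idea is to read the front condition as a formula for the boundary values of $Z$.

By \eqref{psibound} and the De Giorgi--Nash theorem, $\psi$ is uniformly H\"older continuous on unit discs of the physical plane. In the $\zeta$ plane, $\psi-\eta$ is harmonic and bounded by $\pi$, so $|\bV|\le C/|\xi|$ for $-2\le\xi<0$. The equation $\cL c=0$ can be written as
\begin{equation}\label{divform}
\nabla\cdot\bigl(\nabla c+\Pe\,\psi\,(c_\eta,-c_\xi)\bigr)=0 .
\end{equation}
The symmetric part of its coefficient matrix is the identity, and the skew part is bounded on $|\eta|\le3\pi$. As $0\le c\le1$ and $c=0$ on $\xi=0$, the boundary H\"older estimate \cite[\S8.10]{GT} gives $c\le C|\xi|^{\beta_0}$ for some $\beta_0\in(0,1)$. The interior gradient estimate on discs of radius $|\xi|/2$, where $|\xi||\bV|\le C$, then gives $|\nabla c|\le C|\xi|^{\beta_0-1}$ for $-1\le\xi<0$.

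Consider the stream function of the reactant flux, $\chi=\psi-\Theta$. By \eqref{Theta},
\begin{equation}\label{chi}
\nabla\chi=c\nabla\psi+\Pe^{-1}(c_\eta,-c_\xi),\qquad\text{so}\qquad|\nabla\chi|\le C|\xi|^{\beta_0-1}.
\end{equation}
Hence $\chi$ is bounded in $C^{\beta_0}$ up to $\xi=0$. By \eqref{balance}, $\chi=y$ on this line. Privalov's theorem, that harmonic conjugation is bounded on H\"older spaces, now bounds $Z-\zeta$ in $C^{\beta_0}$. In particular the amplitude of the front is bounded.

It follows that $\psi\circ Z$ is bounded in $C^\beta$ for some $\beta\in(0,1)$. So \eqref{divform} has H\"older coefficients, and $c$ is bounded in $C^{1,\beta}$ up to the boundary \cite[\S8.11]{GT}. From \eqref{chi},
\begin{equation}\label{yeta}
y_\eta=-\Pe^{-1}c_\xi\quad\text{on }\xi=0,
\end{equation}
and a second use of Privalov's theorem bounds $Z-\zeta$ in $C^{1,\beta}$.

It remains to bound $y_\eta$ from below. Its mean is one, so $-c_\xi(0,\eta_0)\ge\Pe$ at some $\eta_0$. By the $C^{1,\beta}$ bound, $c(-r,\eta_0)\ge r\,\Pe/2$ for a fixed small $r$. Harnack's inequality then bounds $c$ from below on the whole line $\xi=-r$. Since $\psi$ is harmonic and bounded in $C^\beta$, we have $|\bV|\le C|\xi|^{\beta-1}$. Thus \eqref{hopf} and \eqref{yeta} give $y_\eta\ge1/C$ on $\xi=0$. Therefore $g=-x_\eta/y_\eta$ is bounded in $C^\beta$ as a function of $y$. Repeated use of \eqref{gain} with $g=\T(g)$ bounds all its derivatives.

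\subsection{Existence of nonplanar fronts}

Near $g=0$ the map $\T$ is smooth in $(g,\Pe)$. To see this, replace $x$ by $x-f(y)$. The problems \eqref{flow}, \eqref{b} and \eqref{sigma} are then posed on fixed half-cylinders, with coefficients that depend smoothly on $g$ and $\nabla S$. At $g=0$ they have constant coefficients and are uniquely solvable in $C^{2,\alpha}$ on each half, with weight $e^{\delta|x|}$, $0<\delta<\min(1,\Pe)$. The implicit function theorem applies.

We linearize in the direction $g=\sin ky$. The right-hand side of \eqref{flow} becomes a line source of density $-(1-\kappa^{-1})\sin ky$ on $x=0$. To first order,
\[
S=\frac{\kappa-1}{\kappa+1}\,\frac{e^{-k|x|}}{k}\sin ky,\qquad
\sigma=\frac{\kappa-1}{\kappa+1}\,\frac{e^{\nu_kx}}{k}\sin ky,\qquad
\nu_k=\frac{\Pe+\sqrt{\Pe^2+4k^2}}2 .
\]
The eigenvalues of $\T'(0)$ are therefore
\begin{equation}
\lambda_k=\frac{\kappa-1}{\kappa+1}\Bigl(\frac{\nu_k}{k}-1\Bigr),\qquad k=1,2,\dots
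\end{equation}
They are simple and positive, and $\lambda_k$ is a function of $\Pe/k$ with positive derivative. It equals one at $\Pe=k\,\Pe_c$, where
\begin{equation}\label{Pec}
\Pe_c=\frac{(\kappa+1)(3\kappa-1)}{2\kappa(\kappa-1)}
\end{equation}
is the known instability threshold of the planar front \cite{Chadam86}.

Fix $\kappa>1$ and $\Pe\in(\Pe_c,2\Pe_c)$. Lower the permeability ratio to one at this fixed $\Pe$. By \S\ref{apriori}, the degree of $I-\T$ on a large ball of $X$ does not change. At $\kappa=1$ we have $S=0$ and $\T\equiv0$, so this degree is $1$. At the original $\kappa$ we have $\lambda_1>1>\lambda_2$, so the planar front is an isolated fixed point of index $-1$. Hence there is another fixed point. By \eqref{copy}, nonplanar fronts then exist for $\Pe$ in each interval $(j\Pe_c,2j\Pe_c)$. These intervals cover all $\Pe>\Pe_c$ except $2\Pe_c$.

Suppose that only the planar front exists at $2\Pe_c$. By \eqref{copy}, the same is true at $\Pe_c$. By compactness, the nonplanar fronts just found tend to zero both as $\Pe\downarrow\Pe_c$ and as $\Pe\uparrow2\Pe_c$. At $k\Pe_c$ the simple eigenvalue $\lambda_k$ crosses one transversally. The Crandall--Rabinowitz theorem \cite{CR} then says that the small nonzero solutions near this value form one continuous curve, parametrized by the coefficient $t\neq0$ of $\sin ky$. Write it as $(g_t,P(t))$ for $k=1$. The shift $y\mapsto y+\pi$ shows that $P$ is even. By assumption $P(t)\ne\Pe_c$, so $P-\Pe_c$ has one sign. This sign is positive, because there are small solutions as $\Pe\downarrow\Pe_c$. The curve for $k=2$ must be $(g_t(2y),2P(t))$, and it lies in $\Pe>2\Pe_c$. This contradicts the existence of small solutions as $\Pe\uparrow2\Pe_c$.

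\subsection{Summary}

We have proved the following.

\begin{theorem}\label{thm1}
For every $\kappa>1$ and every $\Pe>\Pe_c$, with $\Pe_c$ given by \eqref{Pec}, there is a nonplanar steady front. Every steady front is a $C^\infty$ graph and moves with the dimensional speed $\gamma v_0$. For each $k$, the steady fronts are bounded in $C^k$, uniformly for $(\kappa,\Pe)$ in compact subsets of $[1,\infty)\times(0,\infty)$.
\end{theorem}

No smallness of the contrast or of the amplitude is assumed. The theorem does not say how many fingers lie in one period. We turn next to a regime in which the shape can be determined.

\section{Stationary fingers at small permeability contrast}\label{weak}

We put
\begin{equation}\label{regime}
\kappa=1+\varepsilon,\qquad\Pe=\Lambda/\varepsilon,\qquad\text{so that}\qquad\Lambda=\frac{W}{\pi\rho_*},
\end{equation}
and let $\varepsilon\to0$ at fixed $\Lambda$. The threshold \eqref{Pec} becomes $\Lambda=2$. The slope of the front is not assumed to be small.

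\subsection{The boundary layer}\label{layer}

Let $s$ be the odd, periodic, decaying solution of $\nabla^2s=\partial_y\mathbf 1_\Omega$. For $0\le y\le\pi$,
\begin{equation}\label{s}
s(x,y)=\int_0^\pi G\bigl(x-f(y'),y,y'\bigr)\,g(y')\,dy',
\end{equation}
where $G$ is the Dirichlet Green function of the strip,
\begin{equation}\label{G}
G(t,y,y')=\sum_{j\ge1}\frac{e^{-j|t|}}{\pi j}\sin jy\,\sin jy'
=\frac1{4\pi}\ln\left(1+\frac{\sin y\,\sin y'}{\sinh^2\frac t2+\sin^2\frac{y-y'}2}\right).
\end{equation}
Define $\T_0(g)(y)=s(f(y),y)$. We show that, uniformly on bounded subsets of $X$,
\begin{equation}\label{approx}
\|\T(g)-\Lambda\T_0(g)\|_X\le C\varepsilon .
\end{equation}
No derivative is lost in this estimate, although the limit is singular.

Equation \eqref{flow} is equivalent to $\nabla^2S=(\varepsilon/\kappa)\,\nabla\cdot\bigl(\mathbf 1_\Omega(\mathbf e_y+\nabla S)\bigr)$. The energy estimate and (A) give first $S=O(\varepsilon)$, and then $S=\varepsilon s+O(\varepsilon^2)$, in $C^{2,\alpha}$ on either side of $\Gamma$. In the $\zeta$ plane we thus have $\|\nabla S\|_{C^{1,\alpha}}\le C\varepsilon$ and $\|\bV\|_{C^{1,\alpha}}\le C$. For small $\varepsilon$, the first component of $\bV$ satisfies $y_\eta+S_\eta\ge2a$ with a constant $a>0$.

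The weight $\omega=e^{a\Pe\,\xi}$ obeys $\cL\omega\le-a^2\Pe^2\omega$. Introduce the norms
\[
|u|_0=\sup_{\xi\le0}\ \omega^{-1}\|u(\xi,\cdot)\|_{C^0},\qquad
|u|_1=\sup_{\xi\le0}\ \omega^{-1}\|u(\xi,\cdot)\|_{C^{1,\alpha}} .
\]
If $\cL u=Q$, $u$ equals a constant $u_0$ on $\xi=0$, and $u\to0$ upstream, then
\begin{equation}\label{weighted}
|u|_i+\Pe^{-1}|\nabla u|_i\le C\bigl(|u_0|+\Pe^{-2}|Q|_i\bigr),\qquad i=0,1 .
\end{equation}
For $i=0$, compare $u$ with a multiple of $\omega$, and apply the gradient estimate on discs and half-discs of radius $1/\Pe$. For $i=1$, let $\delta_hu=u(\xi,\eta+h)-u(\xi,\eta)$. This difference vanishes on $\xi=0$ and satisfies
\[
\cL\,\delta_hu=\delta_hQ+\Pe\,\delta_h\bV\cdot\nabla u(\xi,\eta+h).
\]
Apply the case $i=0$ to it and divide by $|h|$. This gives
\[
|u_\eta|_0+\Pe^{-1}|\nabla u_\eta|_0\le C\bigl(\Pe^{-2}|Q|_1+\Pe^{-1}|\nabla u|_0\bigr),
\]
and the last term has already been bounded. Now $\cL u_\eta=Q_\eta+\Pe\,\bV_\eta\cdot\nabla u$. The same step applied to $u_\eta$, with division by $|h|^\alpha$, completes the proof of \eqref{weighted}.

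Taking $u=b$ gives $|b|_1+\Pe^{-1}|\nabla b|_1\le C$. Also $b\le\omega$, with equality on $\xi=0$, so $b_\xi\ge a\,\Pe$ there. Next, $E=\sigma-bS$ vanishes on $\xi=0$ and satisfies
\[
\cL E=\Pe\,b\,\bV\cdot\nabla S-2\nabla b\cdot\nabla S .
\]
The right-hand side is $O(\varepsilon\Pe)$ in the norm $|\cdot|_1$, so $|\nabla E|_1\le C\varepsilon$. On $\xi=0$ we obtain
\[
\T(g)=\Pe\,S+\frac{E_\xi}{\Pe^{-1}b_\xi}=\Lambda s+O(\varepsilon)\quad\text{in }C^{1,\alpha},
\]
which is \eqref{approx}. In particular $\T_0$ is continuous and compact on $X$.

\subsection{Existence of monotone fingers}\label{cone}

The limit problem is
\begin{equation}\label{limit}
g=\Lambda\T_0(g).
\end{equation}
Its kernel is positive. This allows a degree argument in a cone, of the kind used for Nekrasov's equation for water waves \cite{KN}. Fix $\Lambda>2$, and let $\mathcal P$ be the open set of $g\in X$ with $\inf_{(0,\pi)}g/\sin y>0$. Consider a nonzero solution, nonnegative on $[0,\pi]$, of
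\begin{equation}\label{homotopy}
g=(1-\theta)\Lambda\T_0(g)+\theta\sin y,\qquad0\le\theta\le1 .
\end{equation}
For bounded $t$, \eqref{G} bounds $G$ below by a positive multiple of $\sin y\sin y'$. Hence $g\in\mathcal P$.

For an upper bound, use $f(y')$ as the variable of integration in \eqref{s}. This gives
\[
0\le s\le\frac1{4\pi}\int_{\mathbb R}\ln\Bigl(1+\frac1{\sinh^2(t/2)}\Bigr)dt=\frac\pi4 .
\]
So $g$ is bounded. A bounded solution of $\nabla^2s=\partial_y\mathbf 1_\Omega$ is locally bounded in $C^\alpha$, whatever the set $\Omega$. Hence $g$ is bounded in $C^\alpha$, and then (A) gives $\|g\|_X<M$ for some $M=M(\Lambda)$.

For a lower bound, suppose that $\|g\|_X\le r<1$. Then $\theta\le r$, and
\[
\sinh^2\frac{f(y)-f(y')}2\le Cr^2\sin^2\frac{y-y'}2\qquad(0\le y,y'\le\pi).
\]
By concavity of the logarithm, the kernel of $\T_0$ is at least $G(0,y,y')/(1+Cr^2)$. Multiply \eqref{homotopy} by $\sin y$ and integrate, using $\int_0^\pi G(0,y,y')\sin y\,dy=\frac12\sin y'$. We find
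\[
1\ge\frac{(1-r)\Lambda}{2(1+Cr^2)} ,
\]
which is false for a sufficiently small $r=r(\Lambda)$.

Thus \eqref{homotopy} has no solution on the boundary of $\mathcal O=\{g\in\mathcal P:\ r<\|g\|_X<M\}$. At $\theta=1$ its right-hand side is the constant map with value $\sin y\in\mathcal O$. So $I-\Lambda\T_0$ has degree one on $\mathcal O$. By compactness, $\|g-\Lambda\T_0(g)\|_X$ is bounded away from zero on $\partial\mathcal O$. Then \eqref{approx} shows that $I-\T$ also has degree one on $\mathcal O$ for small $\varepsilon$.

We conclude that the full problem has a steady front $g_\varepsilon\in\mathcal O$ for every small $\varepsilon$. By \eqref{approx} and compactness, every sequence $\varepsilon\to0$ has a subsequence along which $g_\varepsilon$ converges in $X$ to a solution of \eqref{limit} in $\mathcal P$. It remains to describe all such solutions when $\Lambda$ is large.

\subsection{The body of the finger}\label{body}

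Let $g\in\mathcal P$ solve \eqref{limit}. We measure lengths in units of $\rho_*$, setting
\[
Y=\Lambda y,\qquad \ell=\pi\Lambda,\qquad F(Y)=-\Lambda f(Y/\Lambda).
\]
Let $G_\ell(t,Y,Y')=G(t/\Lambda,Y/\Lambda,Y'/\Lambda)$ be the Green function of the strip of width $\ell$. Then $F'>0$ on $(0,\ell)$, and
\begin{equation}\label{F}
F'(Y)=\int_0^\ell G_\ell\bigl(F(Y')-F(Y),Y,Y'\bigr)F'(Y')\,dY' .
\end{equation}
This equation is invariant under $F(Y)\mapsto F(\ell)-F(\ell-Y)$, which exchanges tip and root. Write $d(Y)=\min(Y,\ell-Y)$. From now on, constants do not depend on $\ell$ or $F$.

We first show that the finger is steep. Let $0<Y\le\ell/2$ and $J=[Y,3Y/2]$. By \eqref{G} there is a constant $c_0>0$ such that $G_\ell(t,Y_1,Y_2)\ge c_0$ whenever $Y_1,Y_2\in J$ and $|t|\le Y$. If $F$ rises by at most $Y$ over $J$, then \eqref{F} gives $\min_JF'\ge\frac12c_0Y\min_JF'$, and so $Y\le2/c_0$. If it rises by more, the part of $J$ on which $F(Y')-F(Y)\le Y$ contributes at least $c_0Y$ to \eqref{F}. With the symmetry, this proves
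\[
F'(Y)\ge c_0\,d(Y)\qquad\text{whenever }d(Y)>2/c_0 .
\]
On the middle half of any subinterval of $[0,\ell]$ of length $w>8/c_0$ we have $d\ge w/4$. So $F$ rises by at least $c_0w^2/8$ over that subinterval. The inverse function $h=F^{-1}$, extended by the constants $0$ and $\ell$, therefore satisfies
\begin{equation}\label{h}
|h(u+t)-h(u)|\le C\bigl(1+|t|^{1/2}\bigr).
\end{equation}

Since $G_\ell$ vanishes for $Y'=0$ and $Y'=\ell$, we can write \eqref{F} as the first of the identities
\begin{equation}\label{two}
F'(Y)=\int_{\mathbb R}G_\ell\bigl(t,Y,h(F(Y)+t)\bigr)\,dt,\qquad
Y\Bigl(1-\frac Y\ell\Bigr)=\int_{\mathbb R}G_\ell(t,Y,Y)\,dt .
\end{equation}
The second holds because integration in $t$ gives the Green function of the interval $(0,\ell)$. To compare the two integrands we use
\begin{equation}\label{Gbounds}
0\le G_\ell\le G_\infty\equiv\frac1{4\pi}\ln\frac{t^2+(Y+Y')^2}{t^2+(Y-Y')^2},\qquad
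|\partial_{Y'}G_\ell|\le\frac1\pi\min\Bigl(\frac1{|t|},\frac Y{t^2}\Bigr).
\end{equation}
The first bound is the comparison with a half-plane. The second follows from the series in \eqref{G}, with $|\sin jy|\le\min(1,jy)$.

By \eqref{h} and \eqref{Gbounds}, the range $|t|\le1$ contributes at most $C\ln(2+Y)$ to each integral in \eqref{two}. The contributions of $|t|\ge1$ differ by at most
\[
C\int_0^\infty t^{1/2}\min(t^{-1},Yt^{-2})\,dt=4C\,Y^{1/2}.
\]
Using the symmetry once more, we obtain
\begin{equation}\label{cubic}
\Bigl|F'(Y)-Y\Bigl(1-\frac Y\ell\Bigr)\Bigr|\le C\bigl(1+d(Y)\bigr)^{1/2},\qquad0\le Y\le\ell .
\end{equation}

\subsection{The tip of the finger}\label{tip}

Estimate \eqref{cubic} does not determine the shape for $Y$ of order one, which is where the tip radius is defined. We therefore take any sequence of solutions with $\ell\to\infty$ and identify its limit.

By \eqref{cubic}, $F'$ is locally bounded. By \eqref{s}, \eqref{h} and $G_\ell\le G_\infty$, the field $\Lambda s$ is locally bounded in the rescaled variables. It solves the same Poisson equation there, and its trace on the front is $F'$. The local regularity argument of \S\ref{cone} then bounds $F$ in $C^{2,\alpha}$ on compact sets. A subsequence converges locally in $C^2$ to an even function, again called $F$. The part $t>T$ of the first integral in \eqref{two} is $O(T^{-1/2})$ at fixed $Y$, uniformly in $\ell$. Hence we may pass to the limit in \eqref{F} and \eqref{cubic}:
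\begin{equation}\label{inner}
F'(Y)=\int_0^\infty G_\infty\bigl(F(Y')-F(Y),Y,Y'\bigr)F'(Y')\,dY',\qquad|F'(Y)-Y|\le C(1+|Y|)^{1/2}.
\end{equation}
We show that \emph{the only even solution of \eqref{inner} with $F(0)=0$ is $F=Y^2/2$.}

Fix $Y$, and put $u=Y'-Y$, $w=F(Y')-F(Y)$ and $m=w/u$. Since $F$ is even, the integral in \eqref{inner} is the limit as $R\to\infty$ of
\[
-\frac1{4\pi}\int_{-R}^R\ln(u^2+w^2)\,F'(Y')\,dY' .
\]
The function $A(u,w)=\frac12w\ln(u^2+w^2)+u\arctan(w/u)-w$ is even in $u$. Along the curve it is continuous at $Y'=Y$ and satisfies
\[
\frac{dA}{dY'}=\frac12\ln(u^2+w^2)\,F'(Y')+\arctan m .
\]
At $Y'=\pm R$ the value of $w$ is the same, and $w/R\to\infty$. So the increment of $A$ is $-\int_{R-Y}^{R+Y}\arctan(w/u)\,du$, which tends to $-\pi Y$. Consequently
\begin{equation}\label{arctan}
F'(Y)=\frac Y2+\frac1{2\pi}\lim_{R\to\infty}\int_{-R}^R\arctan m\,dY' .
\end{equation}
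This arctangent integral is the one known from the contour equation of the Muskat problem \cite{CCGS}. It increases with the chord slopes $m$, which will give a maximum principle.

The parabola $Y^2/2$ has chord slope $m_0=(Y+Y')/2$. It satisfies \eqref{arctan}, because $\int_{-R}^R\arctan m_0\,dY'\to\pi Y$. Let $e(Y)=F'(Y)-Y$, and let $\bar e=m-m_0$ be the mean of $e$ between $Y$ and $Y'$. Subtracting, and using $m_0$ as the variable of integration, we get
\begin{equation}\label{e}
e(Y)=\frac1\pi\int_{\mathbb R}\bigl[\arctan(m_0+\bar e)-\arctan m_0\bigr]\,dm_0 .
\end{equation}
Since $e$ is odd, its integral from $Y$ to $Y'$ equals its integral from $|Y|$ to $|Y'|$. With the growth bound in \eqref{inner}, this gives
\[
|\bar e|\le C\,\frac{|m_0|\,(1+|Y|+|Y'|)^{1/2}}{|Y|+|Y'|}.
\]
So \eqref{e} converges absolutely. For large $|Y|$ we have $|\bar e|\le C|m_0|(|Y|+|m_0|)^{-1/2}\le|m_0|/2$, and therefore
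\[
|e(Y)|\le C\int_{\mathbb R}\frac{|m_0|\,dm_0}{(1+m_0^2)(|Y|+|m_0|)^{1/2}}\longrightarrow0\qquad\text{as }|Y|\to\infty .
\]
If the odd function $e$ were not zero, it would attain a positive maximum $e_*$ at some $Y$. At this $Y$ we have $\bar e\le e_*$, with strict inequality for large $|Y'|$. Then \eqref{e} gives
\[
e_*<\frac1\pi\int_{\mathbb R}\bigl[\arctan(m_0+e_*)-\arctan m_0\bigr]\,dm_0=e_* ,
\]
a contradiction. Hence $F=Y^2/2$. The sequence was arbitrary, so $F''\to1$ on compact sets as $\ell\to\infty$, uniformly over all solutions of \eqref{limit} in $\mathcal P$. The symmetry of \eqref{F} gives the corresponding statement at the root.

\subsection{Summary}

Combining \S\S\ref{cone}--\ref{tip} and returning to the variables of \S\ref{scaling}, we have the following.

\begin{theorem}\label{thm2}
For every $\Lambda>2$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, $\kappa=1+\varepsilon$ and $\Pe=\Lambda/\varepsilon$, there is a smooth steady front $x=f(y)$ with $f'<0$ on $(0,\pi)$ and $f''(0)<0<f''(\pi)$. These fingers satisfy
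\begin{equation}\label{thmbody}
\limsup_{\varepsilon\to0}\ \max_{0\le y\le\pi}\Bigl|f'(y)+\Lambda y\Bigl(1-\frac y\pi\Bigr)\Bigr|\le C\Lambda^{1/2}
\end{equation}
with an absolute constant $C$. Moreover, for every $R>0$,
\begin{equation}\label{thmtip}
\lim_{\Lambda\to\infty}\ \limsup_{\varepsilon\to0}\ \max_{|y|\le R/\Lambda}
\left(\Bigl|\frac{f''(y)}\Lambda+1\Bigr|+\Bigl|\frac{f''(\pi+y)}\Lambda-1\Bigr|\right)=0 .
\end{equation}
\end{theorem}

In dimensional variables, \eqref{thmbody} says that a long finger has the profile
\begin{equation}
x\simeq-\frac1{\rho_*}\Bigl(\frac{y^2}2-\frac{|y|^3}{3W}\Bigr),\qquad|y|\le W .
\end{equation}
Its length is $W^2/(6\rho_*)$, with relative error $O(\Lambda^{-1/2})$. The aspect ratio $H/W\simeq\pi\Lambda/6$ can thus be as large as we please. By \eqref{thmtip}, the tip and the root become parabolas with radius of curvature $W/(\pi\Lambda)=\rho_*$. This is the precise meaning of \eqref{laws}.

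\section{Comparison with the Kondratiuk \& Szymczak solution}\label{compare}

In \cite{KS} the front is the curve $\xi=1$ of a parabolic coordinate system, and $c=1$ is imposed on an inner parabola $\xi=\xi_0$. For a tip radius $\rho$, the derivative $c'(\xi)$ is proportional to $\exp(z^2\xi^2)$, where $z^2=\kappa\rho v_0/(2D_1)$. It does not vanish at $\xi_0$, so reactant diffuses out of the inner parabola even when $\xi_0=0$. The fronts of Theorems~\ref{thm1} and \ref{thm2} satisfy the transport equation throughout the dissolved region.

For $\xi_0=0$, the speed found in \cite{KS} is
\begin{equation}\label{KSspeed}
\frac U{\gamma v_0}=\frac{\kappa\,e^{z^2}}{2z\int_0^ze^{t^2}dt}=\kappa-\frac{D_1}{\rho v_0}+O(\kappa z^{-4})\qquad(z\to\infty).
\end{equation}
At $\rho=\rho_*$ this equals $1+O(\varepsilon^2)$, in agreement with the speed of a periodic array. To leading order, then, the selected tip is the member of the parabolic family with large tip P\'eclet number that keeps pace with the array. For this member $z^2=\kappa/(2\varepsilon)$, and the artificial source is exponentially weak. The neighbors select the radius by fixing the speed, which explains why $\rho_*$ does not depend on the spacing. The limiting speed $\kappa\gamma v_0$ of \eqref{KSspeed} is never attained by a periodic array.

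\section{Summary and conclusions}

We have shown that the two-dimensional thin-front model has nonplanar steadily translating solutions fed only from upstream. They exist for every permeability ratio above one and throughout the unstable range of periods. The proof uses a fixed-point form of the front condition that gains a derivative, together with the fact that the reactant flux determines the conformal map of the dissolved region.

At small contrast the same formulation gives fingers of arbitrarily large aspect ratio, described from tip to root. Their length grows as the square of the spacing, and their tip radius tends to $D_1/((\kappa-1)v_0)$. The parabolic tip is obtained from the equations, with no ansatz. Its selection needs neither surface tension nor a finite front width.

The selection law is proved in the iterated limit $\kappa\to1$, then $\Lambda\to\infty$. The shape of very long fingers at fixed $\kappa$ remains open. So do the uniqueness and stability of the fronts constructed here, and the corresponding three-dimensional problem.

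\end{document}
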